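\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\agr}{\operatorname{agr}}
\newcommand{\avg}{\mathrm{avg}}

\title{Approaching the generalized Singleton bound requires\\ superpolynomial alphabets at every list size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alrabiah, Guruswami, and Li showed that a rate $R$ code which is list-of-$L$ decodable from an error fraction $\frac{L}{L+1}(1-R-\eps)$, where $L\ge2$, needs an alphabet of size $2^{\alpha_{L,R}/\eps}$. Their constant $\alpha_{L,R}$ is exponentially small in $L$, and they asked whether it can be made independent of $L$. We prove $\alpha_{L,R}\ge\Omega_R(\frac{\log L}{L})$ for all codes, with no linearity or distance assumption. We also prove the lower bound $\exp(\Omega_R(\eps^{-1/2}\log\frac1\eps))$, which holds for all list sizes at once. For unrestricted codes, the earlier bounds gave only $\mathrm{poly}(1/\eps)$ uniformly in $L$.

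\smallskip
Our method identifies the optimal constant in two limits. For average-radius list-decoding it tends to the binary entropy $h(R)$ as $L\to\infty$. For ordinary list-decoding it is $(1+o(1))h(R)$ when $R\to0$, $L\to\infty$, and $L=R^{-o(1)}$. We obtain the full bound $2^{\Omega_R(1/\eps)}$, independent of $L$, for orthogonal arrays of near-maximal strength. For arbitrary codes that bound remains open. We show that the kind of bad list used by Alrabiah, Guruswami, and Li cannot yield it: for such lists, our constant is asymptotically exact.
\end{abstract}

\section{Introduction}

By the Singleton bound \cite{Sin64}, unique decoding of a rate $R$ code stops at an error fraction of $\frac12(1-R)$. When the decoder may output $L$ candidates, the limit moves to $\frac{L}{L+1}(1-R)$. This is the \emph{generalized Singleton bound} \cite{ST20,Rot22,GST22}. We study how large the alphabet must be for a code to come within $\eps$ of it.

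A code $C\subseteq[q]^n$ is \emph{$(p,L)$-list-decodable} if no Hamming ball of radius $pn$ contains $L+1$ codewords. We call $C$ an \emph{$(R,L,\eps)$-code} if it has rate at least $R$ and is $(\frac{L}{L+1}(1-R-\eps),L)$-list-decodable. Our main result is a lower bound on $q$ in which the dependence on $L$ is explicit.

\begin{theorem}\label{thm:main}
Let $R\in(0,1)$ and $c_R=(R(1-R)/100)^2$. Let $L\ge2$, $0<\eps<1-R$, and $n\ge\log(2L)/\eps$. Put $\beta=\max\{1/L,\ \min\{1,L\eps\}\}$. Then every $(R,L,\eps)$-code $C\subseteq[q]^n$ satisfies
\[
 \log q\ \ge\ c_R\cdot\frac{\beta\log(1+1/\beta)}{\eps}.
\]
In particular, both of the following hold:
\begin{equation}\label{eq:two}
 \log q\ \ge\ c_R\cdot\frac{\log(L+1)}{L\eps},
 \qquad\qquad
 \log q\ \ge\ \frac{c_R}{2}\cdot\frac{\log(1/\eps)}{\sqrt\eps}.
\end{equation}
\end{theorem}

For $L=1$, algebraic-geometry codes come within $\eps$ of the Singleton bound over alphabets of size $O(1/\eps^2)$ \cite{TVZ82,GS95}. The second bound in \eqref{eq:two} shows that no other list size allows a polynomial alphabet, even if $L$ is chosen as a function of $\eps$.

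The closest earlier result is the following theorem of Alrabiah, Guruswami, and Li. It extends a theorem of Brakensiek, Dhar, and Gopi \cite{BDG22} on linear MDS codes with $L=2$.

\begin{theorem}[\cite{AGL24}]\label{thm:agl}
For every $L\ge2$ and $R\in(0,1)$ there is $\alpha_{L,R}>0$ such that every $(R,L,\eps)$-code of length $n\ge\Omega_{L,R}(1/\eps)$ has alphabet size at least $2^{\alpha_{L,R}/\eps}$.
\end{theorem}

Their proof gives an $\alpha_{L,R}$ that is exponentially small in $L$, and Theorem~\ref{thm:main} raises it to $\Omega_R(\frac{\log L}{L})$. We compare the two proofs in Section~\ref{ssec:comparison}. Related questions for list recovery are studied in \cite{BCPZ26,CCSZ26}.

\begin{remark}
A volume argument gives $\log q\ge\Omega_R(\min\{L,1/\eps\})$, as noted in \cite{AGL24}. Combined with Theorem~\ref{thm:agl}, this yields only $q\ge\mathrm{poly}(1/\eps)$ uniformly in $L$, the worst case being $L=\Theta(\log\frac1\eps)$. The concluding remarks of \cite{AGL24} state the bounds $\alpha_{L,R}\ge\Omega_R(1/L)$ and $\log q\ge\Omega_R(\eps^{-1/2})$ under an additional assumption on the minimum distance. Theorem~\ref{thm:main} needs no such assumption, and it improves both bounds by a logarithmic factor.
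\end{remark}

Our argument is also precise enough to give leading constants. Let $q_{L,R}(\eps)$ be the least $q$ for which there are $q$-ary $(R,L,\eps)$-codes of infinitely many lengths. Define $q^{\avg}_{L,R}(\eps)$ in the same way for the stronger notion of average-radius list-decoding (see Section~\ref{sec:prelim}). Write $h$ for the binary entropy function.

\begin{theorem}\label{thm:constants}
Fix $L\ge2$ and $R\in(0,1)$, and let $\rho=\frac{1+LR}{L+1}$. As $\eps\to0$,
\begin{align*}
 \tfrac{L-1}{L}\,\rho\,h(R/\rho)-o(1)\ &\le\ \eps\log q_{L,R}(\eps)\ \le\ R\log\tfrac{e(L+1)}{2R}+o(1),\\
 \tfrac{L-1}{L}\,h(R)-o(1)\ &\le\ \eps\log q^{\avg}_{L,R}(\eps)\ \le\ \tfrac{L+1}{L}\,h(\rho)+o(1).
\end{align*}
\end{theorem}

Both sides of the second line equal $h(R)+O_R(1/L)$. Hence $h(R)$ is the sharp constant for average-radius list-decoding with large lists. An $L$-independent bound for that notion, with a smaller constant, is sketched in \cite{AGL24}.

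In the first line we have $\rho\,h(R/\rho)\ge R\log\frac{1}{(L+1)R}$. The two sides are therefore within an absolute constant factor whenever $L+1\le R^{-1/2}$. Both are $(1+o(1))h(R)$ when $R\to0$, $L\to\infty$, and $L=R^{-o(1)}$.

The statement one would most like is $\log q\ge\Omega_R(1/\eps)$ for all codes and all $L\ge2$, which is the question posed in \cite{AGL24}. We do not prove or disprove it. We do prove it for codes, linear or not, whose projections onto slightly fewer than $Rn$ coordinates are uniform.

\begin{theorem}\label{thm:oa}
In the setting of Theorem~\ref{thm:main}, suppose that $C$ is also an orthogonal array of strength at least $(R-\gamma)n$, where $0\le\gamma\le R$. Then
\[
 \log q\ \ge\ \frac{c_R^{3/2}}{\eps+\gamma/L}.
\]
In particular, $q\ge2^{\Omega_R(1/\eps)}$ whenever $\gamma\le L\eps$. This covers every MDS code.
\end{theorem}

Finally, we show why the general bound stops at $\frac{\log L}{L}$. A \emph{bad list} consists of a word $y$ and distinct codewords $c_0,\dots,c_L$, all within distance $\frac{L}{L+1}(1-R-\eps)n$ of $y$. Call it \emph{rooted} if, for every $j\ge1$, the three words $y,c_0,c_j$ coincide on at least $(R-\eps)n$ coordinates. For fixed $\eps$ and large $n$, the bad lists in the proof of Theorem~\ref{thm:agl} are rooted. So are those in our proof of the first line of Theorem~\ref{thm:constants}.

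\begin{proposition}\label{pr:rooted}
Fix $L\ge2$ and $R\in(0,1)$. As $\eps\to0$, there are alphabet sizes $q$ with
\[
 \eps\log q\ \le\ \rho\,h(R/\rho)+\tfrac1L+o(1)
\]
that admit arbitrarily long codes of rate at least $R$ with no rooted bad list.
\end{proposition}

As $L\to\infty$, this upper bound and the first lower bound of Theorem~\ref{thm:constants} are both $(1-R+o(1))\frac{\log L}{L}$. So our constant is asymptotically the best that rooted lists can give.

\section{Preliminaries}\label{sec:prelim}

Logarithms are base $2$, and $q\ge2$ throughout. Subscripts on $O(\cdot)$ and $\Omega(\cdot)$ list the parameters on which the hidden constant may depend. The rate of $C\subseteq[q]^n$ is $\frac1n\log_q|C|$. We write $x|_A$ for the restriction of a word $x$ to a set $A$ of coordinates, and $\agr(x,y)$ for the number of coordinates where $x$ and $y$ agree.

A code is \emph{$(p,L)$-average-radius-list-decodable} if no word has average distance at most $pn$ from $L+1$ distinct codewords. Such a code is $(p,L)$-list-decodable.

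A code $C$ is an \emph{orthogonal array of strength $t$} if, for every $A$ with $|A|\le t$, each word of $[q]^A$ is the restriction of exactly $|C|/q^{|A|}$ codewords. An MDS code of size $q^t$ has strength $t$.

We use the estimate $\log\binom{xn}{yn}=x\,h(y/x)\,n+o(n)$ for fixed $0<y\le x$. For integers $0\le u<m\le b$ we also use
\begin{equation}\label{eq:ratio}
 \binom bu\Big/\binom mu\ =\ \prod_{i=m+1}^{b}\frac{i}{i-u}\ \ge\ \Bigl(\frac{b}{b-u}\Bigr)^{b-m}.
\end{equation}

Fix a code $C$, a set $B\subseteq[n]$ of size $b$, and an integer $0\le u\le b$. For $z\in[q]^B$, let $N_u(z)$ be the expected number of codewords that agree with $z$ on a uniformly random $u$-subset of $B$. Thus
\begin{equation}\label{eq:N}
 N_u(z)=\binom bu^{-1}\sum_{c\in C}\binom{\agr(c|_B,z)}{u}.
\end{equation}

\begin{lemma}\label{lem:root}
Some codeword $c_0\in C$ satisfies $N_u(c_0|_B)\ge|C|/q^u$.
\end{lemma}
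\begin{proof}
Fix a $u$-subset $A\subseteq B$. By Cauchy--Schwarz, at least $|C|^2/q^u$ ordered pairs of codewords agree on $A$, counting equal pairs. Averaging over $A$ shows that the mean of $N_u(c_0|_B)$ over $c_0\in C$ is at least $|C|/q^u$.
\end{proof}

\section{Technical overview}\label{sec:overview}

All our lower bounds come from one counting lemma, proved in Section~\ref{ssec:lemma}. Two warmups then apply it with $L$ fixed. Section~\ref{sec:proof} makes the bound uniform in $L$.

\subsection{Comparison to \cite{AGL24}}\label{ssec:comparison}

We take the shape of the bad list from \cite{AGL24}, who adapted it from \cite{BDG22}. The center $y$ copies a codeword $c_0$ on a set $B$. Each of $L$ further codewords agrees with $c_0$ on about $Rn$ coordinates of $B$. By pigeonhole, these codewords also agree with one another on a short block $I_0$. Each of them then receives a private block $I_j$ on which $y$ copies it. Our proof differs in three ways.

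\begin{enumerate}
\item \textbf{Counting with multiplicity.} To make the $L$ codewords distinct, \cite{AGL24} pass to a subcode of relative distance $p+\frac{p^L}{2L}$, where $p$ is the decoding radius, and use a family of subsets of $B$ with large unions. The factor $p^L$ is the source of their exponential loss. We use all subsets of $B$ of the relevant size. A codeword that is counted many times has large agreement with $c_0$ on $B$, so it can join the list without using $I_0$. There are fewer than $L$ such codewords, and we subtract their contribution directly.

\item \textbf{Enlarging $B$.} In \cite{AGL24}, $B$ is just large enough to put $c_0$ inside the decoding ball. We let $B$ contain up to about $L\eps n$ more coordinates, which costs each other codeword only about $\eps n$ agreements. This gives the term $L\eps$ in $\beta$. Centers unusually close to one codeword were used for average-radius list-decoding in \cite{GN14,AGL24}.

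\item \textbf{Replacing $c_0$ by many codewords.} For Theorem~\ref{thm:oa}, we assemble $y|_B$ from about $L/2$ codewords. This makes $B$ larger than $Rn$ by $\Omega_R(n)$ coordinates, whatever the value of $L$.
\end{enumerate}

\subsection{A counting lemma}\label{ssec:lemma}

In the lemma, $S$ is the part of the list that is already in place, and $r$ is the number of codewords still needed.

\begin{lemma}\label{lem:count}
Let $B\subseteq[n]$ have size $b$, let $z\in[q]^B$, and let $S\subseteq C$ be nonempty with $r:=L+1-|S|\ge1$. Let $u,m,w$ be nonnegative integers with $u<m\le b$ and
\begin{equation}\label{eq:room}
 b+(m-u)+rw\le n.
\end{equation}
Suppose that no $y\in[q]^n$ with $y|_B=z$ has agreement at least $m+w$ with each of $r$ distinct codewords of $C\setminus S$. Then
\begin{equation}\label{eq:count}
 N_u(z)\ \le\ L+(L-1)\,q^{m-u}\binom{m-1}{u}\Big/\binom bu .
\end{equation}
If in addition $N_u(z)\ge|C|/q^u\ge2L$, then
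\begin{equation}\label{eq:key}
 q^m\ \ge\ \frac{|C|}{2L}\cdot\binom bu\Big/\binom mu .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:room}, there are disjoint sets $I_0,I_1,\dots,I_r\subseteq[n]\setminus B$ with $|I_0|=m-u$ and $|I_1|=\dots=|I_r|=w$. Call $c\in C\setminus S$ \emph{heavy} if $\agr(c|_B,z)\ge m$, and \emph{light} if $u\le\agr(c|_B,z)<m$.

Suppose that $c_1,\dots,c_r$ are distinct heavy codewords. Let $y$ equal $z$ on $B$ and $c_j$ on $I_j$ for $1\le j\le r$. Then $\agr(c_j,y)\ge m+w$ for all $j$, against the hypothesis. So there are at most $r-1$ heavy codewords.

Suppose that $c_1,\dots,c_r$ are distinct light codewords with the same restriction to $I_0$. Define $y$ as before, and let it equal this common restriction on $I_0$. Then $\agr(c_j,y)\ge u+(m-u)+w$, which is again impossible. So there are at most $(r-1)q^{m-u}$ light codewords.

Now consider the sum \eqref{eq:N}. At most $|S|+r-1=L$ codewords are heavy or in $S$, and each contributes at most $1$ to $N_u(z)$. Each light codeword contributes at most $\binom{m-1}{u}/\binom bu$. The remaining codewords contribute nothing. Since $r\le L$, this proves \eqref{eq:count}.

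Under the additional assumption, $N_u(z)-L\ge|C|/(2q^u)$. Substituting this into \eqref{eq:count} gives \eqref{eq:key}.
\end{proof}

For ordinary list-decoding we verify the hypothesis of Lemma~\ref{lem:count} in one way only. Let $a=\lceil(1-p)n\rceil$. If $C$ is $(p,L)$-list-decodable, the hypothesis holds whenever
\begin{equation}\label{eq:hyp}
 m+w\ge a\qquad\text{and}\qquad \agr(c|_B,z)\ge a\ \text{ for all }c\in S.
\end{equation}
Indeed, a word $y$ violating it would have $L+1$ codewords within distance $pn$.

\subsection{Warmup 1: Meeting the bound exactly}

For linear MDS codes and $L=2$, \cite[Theorem 1.9]{BDG22} proves $q\ge\binom{k+s}{k-1}-1$, in the notation below. We recover this up to a factor $O(k)$ for arbitrary codes, and extend it to all $L$.

\begin{proposition}\label{pr:exact}
Let $k,s\ge1$ and $L\ge2$ be integers, let $n=k+(L+1)s$, and let $q\ge2L$. If $C\subseteq[q]^n$ has size at least $q^k$ and is $(\frac{L}{L+1}(1-\frac kn),L)$-list-decodable, then
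\[
 q\ \ge\ \frac{1}{2kL}\binom{k+s}{k-1}.
\]
\end{proposition}

\begin{proof}
Here $a=k+s$. Take $b=k+s$, $u=k-1$, $m=k+1$, and $w=s-1$. Choose any $B$ of size $b$, take $c_0$ from Lemma~\ref{lem:root}, and set $S=\{c_0\}$ and $z=c_0|_B$. Then \eqref{eq:hyp} holds. So does \eqref{eq:room}, since $b+2+Lw=n+2-L\le n$. By \eqref{eq:count},
\[
 q\ \le\ N_u(z)\ \le\ L+(L-1)\,q^2k\Big/\binom{k+s}{k-1}.
\]
The claim follows from $L\le q/2$.
\end{proof}

For fixed $L$ and rate, the assumption $q\ge2L$ holds automatically once $n$ is large. This follows from Theorem~\ref{thm:main} with $\eps=\log(2L)/n$.

\subsection{Warmup 2: The leading constant for fixed $L$}

We prove the lower bounds of Theorem~\ref{thm:constants} here. The upper bounds use random coding and are proved in Appendix~\ref{app:upper}.

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:constants}]
Fix $q$ and a small $\eps>0$, and let $n\to\infty$ along lengths at which the codes exist. Put $p=\frac{L}{L+1}(1-R-\eps)$, $a=\lceil(1-p)n\rceil$, and
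\[
 u=\lfloor Rn-\log(2L)\rfloor,\qquad m=\Bigl\lceil\frac{(L+1)a-n-u}{L-1}\Bigr\rceil .
\]
Then $|C|/q^u\ge2L$, and
\begin{equation}\label{eq:mchoice}
 (L+1)a\le n+u+(L-1)m.
\end{equation}
Since $(L+1)(1-p)=1+L(R+\eps)$, we have $m=(R+\frac{L}{L-1}\eps)n+O(1)$. In particular, $u<m\le a$ for small $\eps$ and large $n$. In both cases below, $B$ is any set of size $b$, the codeword $c_0$ comes from Lemma~\ref{lem:root}, $S=\{c_0\}$, and $z=c_0|_B$.

For ordinary list-decoding, take $b=a$ and $w=a-m$. Then \eqref{eq:hyp} holds, and \eqref{eq:room} is exactly \eqref{eq:mchoice}.

For average-radius list-decoding, take $b=n-(m-u)$ and $w=0$. Then \eqref{eq:room} holds, and $m\le b$ for small $\eps$. A word $y$ violating the hypothesis of Lemma~\ref{lem:count} would have total agreement at least $b+Lm$ with $L+1$ distinct codewords. By \eqref{eq:mchoice}, $b+Lm\ge(L+1)a$, so no such $y$ exists.

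Thus \eqref{eq:key} holds in both cases. Let $F(x)=x\,h(R/x)$, which is continuous on $[R,1]$ with $F(R)=0$. Taking logarithms in \eqref{eq:key}, dividing by $n$, and passing to the limit gives
\[
 \tfrac{L}{L-1}\,\eps\log q\ \ge\ F(\lim b/n)-F\bigl(R+\tfrac{L}{L-1}\eps\bigr).
\]
As $\eps\to0$, the right side tends to $F(\rho)$ in the first case and to $F(1)=h(R)$ in the second.
\end{proof}

\section{The full lower bound: all $L$ and $\eps$}\label{sec:proof}

\subsection{Additional ingredients}

We now let $L$ and $\eps$ vary together, so we must track the rounding. Throughout this section, $C$ is an $(R,L,\eps)$-code with $n\ge\log(2L)/\eps$. Define
\[
 k=(R+\eps)n,\qquad s=\frac{n-k}{L+1},\qquad a=\lceil k+s\rceil,\qquad u_0=\lfloor Rn-\log(2L)\rfloor .
\]
The numbers $k$ and $s$ need not be integers. We have $n=k+(L+1)s$, and $a$ is the agreement threshold in \eqref{eq:hyp}. Since $\eps n\ge\log(2L)\ge2$,
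\begin{equation}\label{eq:basic}
 1\le\tfrac12\eps n,\qquad 0\le k-u_0\le2.5\,\eps n,\qquad |C|/q^{u_0}\ge2L.
\end{equation}
Put $\theta=R(1-R)/100$, so that $c_R=\theta^2$.

We will use \eqref{eq:key} in the following form. Combine it with \eqref{eq:ratio}, with $|C|\ge q^{Rn}$, and with $\log(2L)\le\eps n\log q$. The result is
\begin{equation}\label{eq:usable}
 (m-Rn+\eps n)\log q\ \ge\ (b-m)\log\frac{b}{b-u}.
\end{equation}

\subsection{Proof for all codes}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The function $t\mapsto t\log(1+1/t)$ is increasing on $(0,1]$ and equals $1$ at $t=1$. Also $\max\{1/L,\sqrt\eps\}\le\beta\le1$. Hence \eqref{eq:two} follows from the main inequality. If $\eps\ge c_R$, the main inequality follows from $q\ge2$. So assume $\eps<\theta^2$, which gives
\begin{equation}\label{eq:small}
 \eps\le\theta\sqrt\eps\le\theta\beta.
\end{equation}

Let $x=\frac{1-R}{4}\min\{1,L\eps\}\,n$, and choose
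\[
 u=u_0,\qquad b=\lceil k+s+x\rceil,\qquad m=\lceil k+6\eps n\rceil,\qquad w=\max\{0,a-m\}.
\]
By \eqref{eq:basic} and \eqref{eq:small}, we have $u\ge(R-1.5\eps)n\ge0.98Rn$ and $0<m-u\le9\eps n$.

We first check \eqref{eq:room} with $r=L$. Since $s\le\frac{1-R}{3}n$ and $x\le\frac{1-R}{4}n$,
\[
 b+(m-u)\ \le\ Rn+\tfrac{7}{12}(1-R)n+10.5\,\eps n\ \le\ n.
\]
This settles the case $w=0$. If $w>0$, then $w\le s+1-6\eps n\le s-5.5\,\eps n$. Using $x\le\frac14L\eps n$ and $L\ge2$, we get
\[
 b+(m-u)+Lw\ \le\ k+(L+1)s+x+9.5\,\eps n-5.5\,L\eps n\ \le\ n.
\]

Next we estimate $b-m$ and $b-u$. We have $\frac{1-R}{4L}n\le s\le\frac nL$, and therefore
\[
 \tfrac{1-R}{4}\,\beta n\ \le\ s+x\ \le\ \tfrac54\,\beta n.
\]
With \eqref{eq:basic} and \eqref{eq:small}, this gives
\[
 b-m\ \ge\ s+x-6.5\,\eps n\ \ge\ \tfrac{1-R}{6}\,\beta n,
 \qquad
 b-u\ \le\ s+x+3\eps n\ \le\ 1.3\,\beta n.
\]
In particular, $m\le b$ and $\frac{b}{b-u}=1+\frac{u}{b-u}\ge1+\frac{R}{2\beta}$.

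Choose any $B$ of size $b$, take $c_0$ from Lemma~\ref{lem:root}, and set $S=\{c_0\}$ and $z=c_0|_B$. Condition \eqref{eq:hyp} holds because $b\ge a$. Also $N_u(z)\ge|C|/q^u\ge2L$. So Lemma~\ref{lem:count} applies. Since $m-Rn\le7.5\,\eps n$, inequality \eqref{eq:usable} gives
\[
 8.5\,\eps\log q\ \ge\ \frac{1-R}{6}\,\beta\log\Bigl(1+\frac{R}{2\beta}\Bigr)\ \ge\ \frac{R(1-R)}{12}\,\beta\log\Bigl(1+\frac1\beta\Bigr).
\]
The last step uses concavity of $t\mapsto\log(1+t/\beta)$. The theorem follows because $R(1-R)/102\ge c_R$.
\end{proof}

\subsection{Proof for orthogonal arrays}\label{ssec:oa}

In an orthogonal array of strength at least $u$, \emph{every} word $z$ has $N_u(z)=|C|/q^u$. We no longer need Lemma~\ref{lem:root}, and we are free to assemble $z$ from many codewords.

\begin{proof}[Proof of Theorem~\ref{thm:oa}]
Let $\eta=\eps+\gamma/L$. If $L\eta>\theta$, then Theorem~\ref{thm:main} gives
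\[
 \log q\ \ge\ c_R\beta/\eps\ \ge\ c_R\min\{1/\eps,L\}\ \ge\ c_R\theta/\eta,
\]
as required. So assume $L\eta=L\eps+\gamma\le\theta$. In particular, $\eps\le\eta\le\theta/2$.

Let $g=\lfloor(L+1)/2\rfloor$ and $r=L+1-g$. Then $L/2\le g\le(L+1)/2\le3L/4$ and $r-1\ge L/4$. Choose
\begin{gather*}
 b=u_0+g(a-u_0),\qquad u=\min\{u_0,\lceil(R-\gamma)n\rceil\},\\
 m=\lceil k+12\eta n\rceil,\qquad w=\max\{0,a-m\}.
\end{gather*}
By \eqref{eq:basic}, we have $a-u_0\le s+3\eps n$ and $0\le k-u\le2.5\,\eps n+\gamma n$. Hence $u\ge Rn/2$ and $0<m-u\le15\eta n+\gamma n$.

We check \eqref{eq:room}. First,
\[
 b+(m-u)\ \le\ Rn+\tfrac{1-R}{2}n+2.25\,L\eps n+15\eta n+\gamma n\ \le\ \tfrac{1+R}{2}n+11\theta n\ \le\ n,
\]
which settles the case $w=0$. If $w>0$, we use $(L+1)a\le n+Lk+L+1$ and $L=(g-1)+1+(r-1)$ to get
\begin{align*}
 b+(m-u)+rw&=(L+1)a-(g-1)u_0-u-(r-1)m\\
 &\le n+L+1+(g-1)(k-u_0)+(k-u)-(r-1)(m-k)\\
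 &\le n+0.75\,L\eps n+2.5\,g\eps n+\gamma n-3L\eta n\ \le\ n.
\end{align*}
Moreover, $b\ge k+gs$ and $gs\ge(n-k)/3$. Therefore
\[
 b-m\ \ge\ \tfrac{1-R-\eps}{3}\,n-12.5\,\eta n\ \ge\ \tfrac{1-R}{4}\,n.
\]

By \eqref{eq:basic} and pigeonhole, some set $S$ of $g$ codewords agrees on the first $u_0$ coordinates. Let $B$ consist of these coordinates together with $g$ further disjoint blocks of size $a-u_0$, one for each member of $S$. Let $z$ take the common value on the first $u_0$ coordinates, and let it copy each member of $S$ on that member's block. Then \eqref{eq:hyp} holds.

Since $C$ has strength at least $u$, we have $N_u(z)=|C|/q^u\ge2L$. So Lemma~\ref{lem:count} applies. We have $m-Rn\le13.5\,\eta n$ and $\log\frac{b}{b-u}\ge\frac ub\ge\frac R2$. Inequality \eqref{eq:usable} now gives
\[
 14.5\,\eta\log q\ \ge\ R(1-R)/8.
\]
The theorem follows because $R(1-R)/116\ge c_R^{3/2}$.
\end{proof}

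\section{Concluding remarks}

Random codes achieve $\log q=O(1/\eps)$ for every $L$. For fixed $R$, Theorem~\ref{thm:main} matches this up to a constant when $L$ is bounded or $L\ge\Omega(1/\eps)$. The gap is widest near $L=\eps^{-1/2}$, and the following question of \cite{AGL24} is still open.

\begin{question}
Does every sufficiently long $(R,L,\eps)$-code with $L\ge2$ have alphabet size $2^{\Omega_R(1/\eps)}$, with a constant independent of $L$?
\end{question}

By Proposition~\ref{pr:rooted}, a positive answer must use bad lists that are not rooted. The proof in Section~\ref{ssec:oa} gives one route. With $\gamma=0$, it would go through for an arbitrary code if just one of the words $z$ assembled there satisfied
\[
 N_{u_0}(z)\ \ge\ \max\bigl\{2L,\ 2^{-R(1-R)n/16}\,|C|/q^{u_0}\bigr\}.
\]
Lemma~\ref{lem:root} provides such a bound when $z$ comes from a single codeword. We do not know whether it can fail for all words assembled from several codewords.

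A second question concerns the factor $\frac{L-1}{L}$ in Theorem~\ref{thm:constants}. It vanishes at $L=1$, as algebraic-geometry codes force it to. For $L=2$ and $R\to0$, it leaves a gap of a factor $2$ to the random coding bound, and we do not know which end is correct.

\appendix

\section{Deferred proofs}

Both proofs use random coding with alterations, as in the appendix of \cite{AGL24}, with a finer count of agreement patterns. Put $p=\frac{L}{L+1}(1-R-\eps)$ and $k=(R+\eps)n$, so that $(L+1)(1-p)n=n+Lk$. We fix $q,L,R,\eps$ and let $n\to\infty$.

Suppose we wish to exclude a certain kind of ordered $(L+1)$-tuple of codewords. Let $P$ be the probability that $L+1$ independent uniform words $c_0,\dots,c_L$ form such a tuple. It suffices to show that
\begin{equation}\label{eq:alter}
 q^{LRn}P\to0.
\end{equation}
Indeed, sample $M=2\lceil q^{Rn}\rceil$ independent uniform words. The expected number of forbidden tuples plus equal pairs is at most $M^{L+1}P+M^2q^{-n}=o(M)$. For some sample, deleting one word from each leaves a code of size at least $q^{Rn}$.

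An \emph{equation} is a condition $c_j(i)=c_{j'}(i)$ with $j\ne j'$. We view it as an edge $\{j,j'\}$ at coordinate $i$. There are $n\binom{L+1}{2}$ equations. A set of $T$ equations that forms a forest at each coordinate holds with probability exactly $q^{-T}$.

Given a word $y$, take at each coordinate a spanning tree on the words that agree with $y$ there. This produces at least $\sum_j\agr(c_j,y)-n$ valid equations, which form a forest at each coordinate.

\subsection{Proof of the upper bounds in Theorem~\ref{thm:constants}}\label{app:upper}

Since $q_{L,R}(\eps)\le q^{\avg}_{L,R}(\eps)$, it is enough to prove both upper bounds for $q^{\avg}_{L,R}(\eps)$. We forbid the tuples for which some $y$ satisfies $\sum_j\agr(c_j,y)\ge n+Lk$.

First let $T=\lceil n+Lk\rceil$. A union bound over $y$ and over the positions of $T$ agreements gives
\[
 P\ \le\ q^n\binom{(L+1)n}{T}q^{-T}\ \le\ 2^{(L+1)h(p)n+o(n)}\,q^{-Lk}.
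\]

Next let $T'=\lceil Lk\rceil$ and $\kappa=\frac{e(L+1)}{2R}$. A forbidden tuple satisfies $T'$ equations that form a forest at each coordinate. Since $T'\ge LRn$,
\[
 P\ \le\ \binom{n\binom{L+1}{2}}{T'}q^{-T'}\ \le\ \kappa^{Lk+1}q^{-Lk}.
\]

Thus \eqref{eq:alter} holds as soon as
\[
 \eps\log q\ >\ \min\bigl\{\tfrac{L+1}{L}h(p),\ (R+\eps)\log\kappa\bigr\}.
\]
Take the least such integer $q$ and let $\eps\to0$. Since $p\to1-\rho$, both upper bounds follow. \qed

\subsection{Proof of Proposition~\ref{pr:rooted}}

Fix $\xi>0$, and let $q=\lceil2^{\lambda/\eps}\rceil$ with $\lambda=\rho\,h(R/\rho)+\frac1L+\xi$. We forbid the tuples that form a rooted bad list with some center. It suffices to verify \eqref{eq:alter} for all small enough $\eps$. Put
\[
 a=\lceil(1-p)n\rceil,\qquad u=\lceil(R-\eps)n\rceil,\qquad v=\lceil Lk\rceil-Lu=2L\eps n+O(L).
\]

Consider a rooted bad list with center $y$. Let $B$ be the set on which $y$ agrees with $c_0$, and write $|B|=a+x$ with $x\ge0$. The total agreement with $y$ is an integer that is at least $(L+1)a+x$, so it is at least $n+\lceil Lk\rceil+x$. Form the spanning trees described above, using the star centered at $c_0$ at each coordinate of $B$. This gives at least $\lceil Lk\rceil+x=Lu+v+x$ equations.

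Because the list is rooted, for each $j\ge1$ these equations include $c_j(i)=c_0(i)$ for all $i$ in some $u$-subset of $B$. Keep these $Lu$ equations and $v+x$ of the others. A union bound over $x$, $B$, the $L$ subsets, and the other equations gives
\[
 P\ \le\ \sum_{x=0}^{n-a}2^n\binom{a+x}{u}^{L}\binom{nL^2}{v+x}\,q^{-Lk-x}.
\]
Increasing $x$ by one multiplies the summand by at most
\[
 \Bigl(\frac{n}{a-u}\Bigr)^{L}\cdot\frac{nL^2}{v}\cdot\frac1q\ =\ O_{L,R}\Bigl(\frac{1}{\eps q}\Bigr).
\]
This is less than $1$ when $\eps$ is small and $n$ is large. So the sum is at most $n+1$ times its first term, and
\[
 \limsup_{n\to\infty}\frac1n\log\bigl(q^{LRn}P\bigr)\ \le\ 1+L(1-p)\,h\Bigl(\frac{R-\eps}{1-p}\Bigr)+L^2h\Bigl(\frac{2\eps}{L}\Bigr)-L\eps\log q.
\]
As $\eps\to0$, the right side tends to $-L\xi<0$. This proves \eqref{eq:alter}. Since $\xi>0$ was arbitrary, the proposition follows. \qed

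\end{document}
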